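\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\PV}{\operatorname{PV}}

\begin{document}
\title{Equal-time relation between momentum distribution and structure factor in a weakly interacting Bose gas with an arbitrary modulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The momentum distribution and the structure factor of a uniform Bose gas with a time-dependent coupling are studied in Bogoliubov theory. The relation found by Liu and Tu connects their time derivatives and contains the coupling. Here an equal-time relation is derived, in which the momentum distribution is an explicit functional of one snapshot of the structure factor, apart from a single remainder. For every bounded modulation, periodic or not and of either sign, the remainder obeys a time-independent bound which is sharp to leading order at large momentum. For a repulsive gas with modulation depth $\delta\le1/2$, the remainder can be made of order $\delta^2$ at all momenta. For $\delta\le1/10$ it is proved to be fixed by the snapshot. The structure factor at one time then determines the momentum distribution and the modulation exactly, with stability constants that do not depend on the duration. These results hold for both stable and unstable dynamics.
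\end{abstract}

\maketitle

\section{Introduction}

Feshbach resonances allow the interaction in an ultracold Bose gas to follow an almost arbitrary function of time. Hung \textit{et al.} have observed oscillations of the structure factor after a quench~\cite{Hung}, and Clark \textit{et al.} have observed matter-wave jets under a periodic modulation~\cite{Clark}. Programmed couplings have also been used to simulate cosmological particle production~\cite{Viermann,Sparn}. Martone \textit{et al.} have developed the Bogoliubov treatment of the momentum distribution $n_{\bm k}(t)$ and the structure factor $S(\bm k,t)$ in such a gas~\cite{Martone}. For the coupling $g(t)=g_0\cos\Omega t$, Liu and Tu have found an exact relation between these quantities~\cite{LiuTu}. When $S$ is not normalized to its initial value, it reads
\begin{equation}
\dot n_{\bm k}(t)=-\frac{\rho g(t)}{2\epsilon_k}\,\dot S(\bm k,t),\label{LT}
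\end{equation}
where $\rho$ is the density and $\epsilon_k$ is the kinetic energy. To obtain $n_{\bm k}(t)$ from (\ref{LT}), one must know the coupling and follow $S$ through the whole evolution.

Other known links also need more than one time. The SU(1,1) structure used by Cheng and Shi~\cite{Cheng} and by Lyu \textit{et al.}~\cite{Lyu} has a conserved Casimir, which expresses $n_{\bm k}$ through $S$ and $\dot S$. Gluza \textit{et al.} have recovered both quadratures of each mode from a sequence of hold times~\cite{Gluza}. Very recently, Schmidt and Floerchinger have reconstructed the modulation in the acoustic regime, using the amplitude and the phase with which the spectrum oscillates after the modulation has ended~\cite{Schmidt}. From the structure factor at a single time, we know only of lower bounds on $n_{\bm k}$, such as that of Pitaevskii and Stringari~\cite{PS}. With the full Bogoliubov dispersion, the mode equation is a Schr\"odinger equation with an energy-dependent potential. The inverse theory of such equations~\cite{Jaulent,HP,HM} uses data for both signs of the spectral parameter. In the Bose gas this parameter is $\epsilon_k$, so half of those data are missing.

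In this paper, we show that the structure factor at one time and at physical momenta is enough. We derive an equal-time relation whose remainder is bounded uniformly in time for every bounded modulation. For a repulsive gas modulated by at most ten percent, we prove that the remainder is itself a Lipschitz functional of the snapshot, so that the relation closes exactly.

Three of our tools are borrowed. The analyticity of the Riccati variable is that of the Weyl--Titchmarsh function~\cite{Teschl}, and related analyticity is used for cosmological wavefunctions~\cite{Salcedo}. Collecting unobservable data on a left-hand cut is familiar from partial-wave dispersion relations~\cite{Chew}. Our energy identity adapts the layer stripping of Sylvester \textit{et al.}~\cite{Sylvester}. To our knowledge, the time-independent control of the cut and its elimination in favor of physical data are new.

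Section~\ref{Bogo} reduces the Bogoliubov treatment to a Riccati equation. Section~\ref{Arb} derives the equal-time relation and its exact closure. Section~\ref{Rec} applies them to stable and unstable dynamics, and section~\ref{conc} concludes.

\section{Bogoliubov treatment for Riccati equation}\label{Bogo}

We consider an infinite uniform gas in any dimension. We set $\hbar=1$, $\epsilon=k^2/2m$ and $p(t)=\rho g(t)$. The Bogoliubov Hamiltonian is~\cite{Martone}
\begin{equation}
H=E_0+\sum_{\bm k\ne0}\Big[(\epsilon+p)\,a^\dagger_{\bm k}a_{\bm k}+\frac p2\big(a^\dagger_{\bm k}a^\dagger_{-\bm k}+a_{\bm k}a_{-\bm k}\big)\Big].
\end{equation}
Throughout, $p$ is real and piecewise $C^1$, with finitely many jumps in each bounded interval. For $t\le0$ it equals a constant $p_0\ge0$ and the gas is in its ground state, with excitation frequency $\omega=\sqrt{\epsilon(\epsilon+2p_0)}$. A thermal initial state with occupations $N_{\bm k}$ only multiplies $S$ and $n_{\bm k}+\frac12$ by $2N_{\bm k}+1$~\cite{Martone}. It reduces to our case when the temperature is known.

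Write $a_{\bm k}(t)=Ub_{\bm k}+V^*b^\dagger_{-\bm k}$, where $b_{\bm k}$ annihilates the initial state. The combinations $X=U+V$ and $Y=U-V$ obey
\begin{equation}
\ii\dot X=\epsilon Y,\qquad \ii\dot Y=(\epsilon+2p)X,\label{XY}
\end{equation}
with $X(0)=1/Y(0)=\sqrt{\epsilon/\omega}$. The observables are $S=|X|^2$ and $n=|X-Y|^2/4$, and $\re(X^*Y)=1$ at all times. Differentiating $4n+2=|X|^2+|Y|^2$ gives (\ref{LT}) for any $p(t)$.

The ratio $M=\ii Y/X$ satisfies the Riccati equation
\begin{equation}
\dot M=\epsilon(1+M^2)+2p,\qquad M(\epsilon,0)=M_0=\ii\sqrt{1+2p_0/\epsilon}.\label{ric}
\end{equation}
For $\epsilon>0$ we have
\begin{equation}
M=v+\frac{\ii}{S},\qquad v=-\frac{\dot S}{2\epsilon S},\qquad
n=\frac S4|M-\ii|^2=\frac{(S-1)^2}{4S}+\frac S4v^2.\label{nv}
\end{equation}
Our task is therefore to find $v$ from the snapshot. Let $n^{[w]}$ denote the last expression in (\ref{nv}) with $v$ replaced by a real number $w$. Then
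\begin{equation}
\Big|\sqrt n-\sqrt{n^{[w]}}\Big|\le\frac{\sqrt S}2|v-w|,\qquad
\Big|\ln\frac{2n+1}{2n^{[w]}+1}\Big|\le|v-w|.\label{err}
\end{equation}
The first bound is the triangle inequality. The second follows from $4n+2=S(1+S^{-2}+v^2)$ and $2|v|\le1+v^2$.

We now let $\epsilon$ be complex and rescale the solution of (\ref{XY}) so that $X(0)=1$ and $Y(0)=-\ii M_0$, with the principal square root. We need three properties of $M$.

(i) Equation (\ref{XY}) gives
\begin{equation}
\frac{\dd}{\dd t}\re(X^*Y)=(\im\epsilon)\big(|X|^2+|Y|^2\big).
\end{equation}
For $\im\epsilon>0$ and for $\epsilon>0$, $\re(X^*Y)$ is initially positive and hence stays positive. Thus $X\ne0$, $M$ is analytic in $\epsilon$, and $\im M>0$ at these points.

(ii) The transfer matrix of (\ref{XY}) is entire in $\epsilon$. At $\epsilon=0$ it is lower triangular with unit diagonal. Since $\epsilon M_0^2$ is bounded near $\epsilon=0$, so is $M-M_0$. In particular $M=O(|\epsilon|^{-1/2})$ there.

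(iii) The function $\sigma=(1+\ii M)/(1-\ii M)$ satisfies $|\sigma|<1$ and $\dot\sigma=2\ii\epsilon\sigma+\ii p(1+\sigma)^2$. Therefore
\begin{equation}
|\sigma(t)|\le|\sigma(0)|+\Big|\int_0^t\ee^{2\ii\epsilon(t-t')}p(t')\,\dd t'\Big|+3\int_0^t|p\,\sigma|\,\dd t'.
\end{equation}
The first two terms are $O(1/|\epsilon|)$, the second after an integration by parts. Gronwall's inequality gives $M-\ii=O(1/|\epsilon|)$ as $|\epsilon|\to\infty$, uniformly in the upper half-plane and on bounded time intervals.

The constants in (ii) and (iii) depend on time. They serve only to justify contour integrals and do not enter our bounds. We use Cauchy's formula in the form
\begin{equation}
F(\zeta)=\frac1\pi\int_{-\infty}^\infty\frac{\im F(\zeta')}{\zeta'-\zeta}\,\dd\zeta',\qquad\im\zeta>0.\label{cauchy}
\end{equation}
It holds if $F$ is analytic for $\im\zeta>0$, is continuous up to the real axis except at the origin, is $O(|\zeta|^{-1/4})$ at the origin, and is $O(|\zeta|^{-1/2})$ at infinity. At a real point where $F$ is analytic, the principal value of the integral gives $\re F$.

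\section{The dynamics with arbitrary modulation}\label{Arb}

In this section, we first treat any bounded coupling. We then improve the relation for a repulsive background, and finally remove the dependence of the remainder on the modulation.

\subsection{Bounded coupling of either sign}

Suppose that $|p(t)|\le P$ for all $t$. The map $\zeta=\epsilon^2$ sends the first quadrant onto the upper half-plane. By (i)--(iii), we may apply (\ref{cauchy}) to $F=M-\ii$. The positive $\zeta$ axis carries the physical data. The negative axis corresponds to $\epsilon=\ii y$, where we write $M=\xi+\ii u$. This gives $v=w-r$, with
\begin{align}
w(\epsilon,t)&=\frac2\pi\PV\!\int_0^\infty\frac{x\,[S^{-1}(x,t)-1]}{x^2-\epsilon^2}\,\dd x,\label{w}\\
r(\epsilon,t)&=\frac2\pi\int_0^\infty\frac{y\,[u(y,t)-1]}{y^2+\epsilon^2}\,\dd y.\label{r}
\end{align}
Here $S(x,t)$ is the structure factor at kinetic energy $x$.

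There is no parametric resonance on the imaginary axis. Indeed, (\ref{ric}) becomes
\begin{equation}
\dot u=y(1+\xi^2-u^2),\qquad\dot\xi=-2yu\xi+2p,
\end{equation}
with $u^2=1+\xi^2$ and $u\xi=p_0/y$ at $t=0$. We draw three conclusions in turn. The inequality $\dot u\ge-y(u+1)(u-1)$ preserves $u\ge1$. Then $\dd|\xi|/\dd t\le-2y|\xi|+2P$ preserves $|\xi|\le P/y$. Finally, $\dot u\le y(1+P^2/y^2-u^2)$ preserves $u^2\le1+P^2/y^2$. All three bounds hold initially, so at every time
\begin{equation}
0\le y(u-1)\le\sqrt{y^2+P^2}-y.
\end{equation}
Inserting this in (\ref{r}) and using (\ref{nv}), we obtain
\begin{equation}
\boxed{\;n_{\bm k}(t)=\frac{(S-1)^2}{4S}+\frac S4\,(w-r)^2,\qquad0\le r\le R(\epsilon/P),\;}\label{main}
\end{equation}
where
\begin{equation}
R(c)=\frac2\pi\int_0^\infty\frac{\sqrt{y^2+1}-y}{y^2+c^2}\,\dd y
=\frac2\pi\int_0^1\frac{(1+x)\,\dd x}{(1-x)^2+4c^2x}.
\end{equation}
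The second form follows from $y=\sinh\theta$ and $x=\ee^{-2\theta}$. For $c\ge1$, partial fractions give
\begin{equation}
R(c)=\frac2\pi\Big[\ln2c-\sqrt{1-c^{-2}}\,\operatorname{arccosh}c\Big]
=\frac{\ln2c+\frac12}{\pi c^2}+O\Big(\frac{\ln c}{c^4}\Big).\label{R}
\end{equation}

Equation (\ref{main}) is our first main result. \emph{It holds at every time and momentum, for every modulation with $|p|\le P$.} The function $w$ contains no time derivative and no coupling. By (\ref{err}), dropping $r$ changes $\ln(2n_{\bm k}+1)$ by at most $R(\epsilon/P)$, however large $n_{\bm k}$ has become.

Both ends of the interval for $r$ are sharp to leading order at large momentum. The coupling $p\equiv0$ gives $r=0$. The coupling $p\equiv P$ gives $u=\re\sqrt{1-2\ii P/y}=1+P^2/2y^2+O(y^{-4})$, and hence $r=(P^2/\pi\epsilon^2)[\ln(\epsilon/P)+O(1)]$.

If the gas starts without interaction, a second run removes the remainder. For $p_0=0$, property (i) holds on the whole real axis. Complex conjugation of (\ref{XY}) shows that $\im M(-x,t)=1/S_-(x,t)$, where $S_-$ is the structure factor under the modulation $-p$. Applying (\ref{cauchy}) with $\zeta=\epsilon$ gives the ordinary Weyl representation
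\begin{equation}
v=\frac1\pi\PV\!\int_0^\infty\Big[\frac{S^{-1}(x,t)-1}{x-\epsilon}-\frac{S_-^{-1}(x,t)-1}{x+\epsilon}\Big]\dd x.
\end{equation}

\subsection{Repulsive background}

The bound in (\ref{main}) is weak for phonons, where $\epsilon\ll P$. This can be repaired when the coupling stays repulsive. Let $p_0>0$ and take $p_0$ as the unit of energy. Suppose that
\begin{equation}
p(t)=1+h(t),\qquad|h(t)|\le\delta\le\tfrac12,
\end{equation}
with $h=0$ for $t\le0$. Since $M_0=\ii\omega/\epsilon$, the difference $W=M-M_0$ obeys
\begin{equation}
\dot W=2\ii\omega W+\epsilon W^2+2h,\qquad W|_{t=0}=0.\label{W}
\end{equation}
For physical momenta, $\re W=v$ and $\im W=S^{-1}-S_0^{-1}$, where $S_0=\epsilon/\omega$. From here on, $S$, $S_0$ and $W$ are regarded as functions of $\omega$.

The map $\zeta=\omega^2=(\epsilon+1)^2-1$ sends the quadrant $\re\epsilon>-1$, $\im\epsilon>0$ onto the upper half-plane. Its unphysical boundary is $\omega=\ii\kappa$ with $\kappa>0$. There (\ref{W}) gives
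\begin{equation}
\frac{\dd|W|}{\dd t}\le-2\kappa|W|+|\epsilon||W|^2+2\delta.\label{disc}
\end{equation}
If $\kappa^2\ge2\delta|\epsilon|$, the right-hand side has a positive root, and $|W|$ never exceeds the smaller root.

The boundary has two parts. On the segment $-1\le\epsilon<0$ we have $\kappa\le1$ and $\kappa^2=|\epsilon|(2-|\epsilon|)\ge2\delta|\epsilon|$. So $W$ stays finite, that is, $X\ne0$. The coefficients of (\ref{W}) are real there, and therefore $\im W=0$.

On the line $\re\epsilon=-1$ we have $|\epsilon|=\kappa\ge1$. Then (\ref{disc}) gives
\begin{equation}
|W|\le1-\sqrt{1-2\delta/\kappa}\le\frac\eta\kappa,\qquad\eta=1-\sqrt{1-2\delta}.\label{Wb}
\end{equation}
The real source $2h$ is absent from the equation $\dd(\im W)/\dd t=-2\kappa\im W+\im(\epsilon W^2)$. It follows that
\begin{equation}
|\im W|\le\frac{\eta^2}{2\kappa^2}.\label{ImW}
\end{equation}

Formula (\ref{cauchy}) now yields
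\begin{align}
W(\omega,t)&=\frac2\pi\int_0^\infty\frac{x\,[S^{-1}(x,t)-S_0^{-1}(x)]}{x^2-\omega^2}\,\dd x-\tilde r(\omega,t),\label{rep}\\
\tilde r(\omega,t)&=\frac2\pi\int_1^\infty\frac{\kappa\,\im W(\ii\kappa,t)}{\kappa^2+\omega^2}\,\dd\kappa.\label{rt}
\end{align}
By the reflection $W(-\omega^*)=W(\omega)^*$, equations (\ref{W}) and (\ref{rep}) hold in the whole upper half of the $\omega$ plane, cut along $\ii[1,\infty)$, with $\epsilon=\sqrt{1+\omega^2}-1$. Values on the cut are taken from its right side.

For $\omega>0$, let $\tilde w$ be the principal value of the first term in (\ref{rep}). Inserting (\ref{ImW}) in (\ref{rt}), we arrive at
\begin{equation}
\boxed{\;n_{\bm k}(t)=\frac{(S-1)^2}{4S}+\frac S4\,(\tilde w-\tilde r)^2,\qquad
|\tilde r|\le\frac{\eta^2}{2\pi}\frac{\ln(1+\omega^2)}{\omega^2}\le\frac{\eta^2}{2\pi}.\;}\label{main2}
\end{equation}
Since $\eta=\delta+O(\delta^2)$, the remainder is of second order in the depth \emph{at all momenta and all times}.

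\subsection{Exact closure}

We now show that the snapshot determines $\tilde r$ when $\delta\le1/10$. Take two modulations with $|h_1|,|h_2|\le1/10$, observed at the same time $T$. Either may begin later than $t=0$, so the duration need not be known. Put $f=h_1-h_2$ and $D=W_1-W_2$. We use the norms
\begin{equation}
\|F\|_+^2=\frac1\pi\int_0^\infty|F(x)|^2\dd x,\qquad
\|F\|^2=\frac1\pi\int_{-\infty}^\infty|F(x+\tfrac\ii2)|^2\dd x,\qquad
\|f\|_*^2=\int_0^\infty\ee^{-8s/3}f(T-s)^2\,\dd s,
\end{equation}
and we measure the distance between the two snapshots by
\begin{equation}
d=\big\|S_1^{-1}(\cdot,T)-S_2^{-1}(\cdot,T)\big\|_+.
\end{equation}
The idea is that $\|D\|$ is at least a fixed multiple of $\|f\|_*$, while the cut supplies only a smaller multiple. The rest must come from the physical data.

\emph{Step 1: a variable with bounded coefficients.} Let $\alpha=\ii\epsilon/\omega$. Since $\re\epsilon\ge-1$, we have $|\alpha|^2=|\epsilon|/|\epsilon+2|\le1$. The substitution $W=2z/(1+\alpha z)$ turns (\ref{W}) into
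\begin{equation}
\dot z=2\ii\omega z+h(1+\alpha z)^2,\qquad z|_{t=0}=0.\label{z}
\end{equation}
For $\beta=\im\omega\ge\frac12$ we have $\dd|z|/\dd t\le-2\beta|z|+(1+|z|)^2/10$. This is negative at $|z|=1/(15\beta)$, because $(17/15)^2/10<2/15$. Hence $z$ exists for all times, is analytic in $\omega$ off the cut, and satisfies
\begin{equation}
|z|\le\frac1{15\beta}\le\frac2{15}.\label{zb}
\end{equation}
The integral form of (\ref{z}) is
\begin{equation}
z(t)=\int_0^\infty\ee^{2\ii\omega s}h(t-s)\,\dd s
+\int_0^\infty\ee^{2\ii\omega s}\big[h\,\alpha z(2+\alpha z)\big](t-s)\,\dd s.\label{duh}
\end{equation}
As in (iii), it gives $z=O(1/|\omega|)$ uniformly for $t\le T$. If $\omega\to\infty$ along a nonhorizontal ray, the second integral is $O(|\omega|^{-2})$. Thus $\omega z\to\ii h(t)/2$ whenever $h$ is continuous at $t$.

By Plancherel's theorem, the first integral in (\ref{duh}) has squared norm $\int_0^\infty\ee^{-2s}h(t-s)^2\dd s\le1/200$. The finite number $Z=\sup_{t\le T}\|z(t)\|$ therefore obeys $Z\le1/(10\sqrt2)+(32/150)Z$, so that
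\begin{equation}
Z\le0.09.\label{Z}
\end{equation}
The difference $\Delta=z_1-z_2$ satisfies the linear equation
\begin{equation}
\dot\Delta=(2\ii\omega+A)\Delta+(1+B)f,\qquad
A=h_2\alpha(2+\alpha z_1+\alpha z_2),\qquad B=\alpha z_1(2+\alpha z_1).\label{Delta}
\end{equation}

\emph{Step 2: estimates on the cut.} For $\omega=\ii\kappa$ with $\kappa\ge1$, (\ref{zb}) gives $|A|\le c_0$ and $|B|\le0.138/\kappa$, where $c_0=0.214$. We solve (\ref{Delta}) and use $|\im[\ee^\chi(1+B)]|\le\ee^{|\chi|}(|\chi|+|B|)$, where $\chi$ is the time integral of $A$. This gives
\begin{equation}
|\im\Delta(\ii\kappa,t)|\le\int_0^\infty\ee^{-(2\kappa-c_0)s}\Big(c_0s+\frac{0.138}\kappa\Big)|f(t-s)|\,\dd s.\label{ImDelta}
\end{equation}
Define
\begin{equation}
J(t)=\frac2\pi\int_1^\infty\im\Delta(\ii\kappa,t)\,\dd\kappa,\qquad\ell=2\kappa-1.55.
\end{equation}
In the norm $\|\cdot\|_*$, a delay by $s$ costs at most a factor $\ee^{4s/3}$. Since $c_0+4/3<1.55$, Minkowski's inequality gives
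\begin{equation}
\|J\|_*\le\frac2\pi\int_1^\infty\Big(\frac{c_0}{\ell^2}+\frac{0.138}{\kappa\ell}\Big)\dd\kappa\;\|f\|_*
=\frac2\pi\Big(\frac{0.214}{0.9}+\frac{0.138}{1.55}\ln\frac2{0.45}\Big)\|f\|_*\le0.24\|f\|_*.\label{J}
\end{equation}

On the cut we also have $\dot D=[-2\kappa+\epsilon(W_1+W_2)]D+2f$. By (\ref{Wb}), $|\epsilon(W_1+W_2)|\le2(1-\sqrt{0.8})<c_0$. The same argument, followed by the Cauchy--Schwarz inequality, gives
\begin{equation}
|\im D(\ii\kappa,T)|\le2c_0\int_0^\infty s\,\ee^{-(2\kappa-c_0)s}|f(T-s)|\,\dd s\le c_0\,\ell^{-3/2}\|f\|_*.
\end{equation}
Integrating over $\kappa$, we find
\begin{equation}
\int_1^\infty|\im D(\ii\kappa,T)|\,\dd\kappa\le\frac{0.214}{\sqrt{0.45}}\|f\|_*\le0.32\|f\|_*.
\end{equation}
The kernel $K=2\kappa/(\kappa^2+\omega^2)$ in (\ref{rt}) has $\|K\|^2=2\kappa/(\kappa^2-\frac14)\le8/3$ and $\|K\|_+^2=1/\kappa\le1$. Therefore, at time $T$,
\begin{equation}
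\|\tilde r_1-\tilde r_2\|\le0.17\|f\|_*,\qquad\|\tilde r_1-\tilde r_2\|_+\le0.102\|f\|_*.\label{cut}
\end{equation}

\emph{Step 3: a lower bound on $D$.} Close the segment $[-L,L]+\ii/2$ by an upper semicircle that goes around both sides of the cut. By Step 1 and dominated convergence, the integral of $\Delta$ over the semicircle tends to $-\pi f(t)/2$. The two sides of the cut give $\pi J(t)$ in the limit. Cauchy's theorem thus yields
\begin{equation}
\lim_{L\to\infty}\frac1\pi\int_{-L}^L\Delta(x+\tfrac\ii2,t)\,\dd x=\frac{f(t)}2-J(t)\label{anom}
\end{equation}
at every time where $h_1$ and $h_2$ are continuous. The truncated integrals are bounded uniformly in $L$ and in $t\le T$, by $\Delta=O(1/|\omega|)$ and (\ref{ImDelta}).

We multiply (\ref{Delta}) by $2\Delta^*/\pi$ and take the real part. We then integrate over the segment and over time, and let $L\to\infty$ with the help of (\ref{anom}). It follows that, for almost every $t$,
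\begin{equation}
\frac{\dd}{\dd t}\|\Delta\|^2=-2\|\Delta\|^2+f^2-2fJ+2\re\langle\Delta,A\Delta+Bf\rangle,
\end{equation}
where $\langle\cdot,\cdot\rangle$ is the scalar product belonging to $\|\cdot\|$. On the line $\im\omega=\frac12$, (\ref{zb}) and (\ref{Z}) give $|A|\le0.23$ and $\|B\|\le0.2$. With $2|f|\|\Delta\|\le f^2+\|\Delta\|^2$, we obtain
\begin{equation}
\frac{\dd}{\dd t}\|\Delta\|^2\ge-\frac83\|\Delta\|^2+0.8f^2-2|fJ|.
\end{equation}
We multiply by $\ee^{-8(T-t)/3}$ and integrate from $0$ to $T$. By (\ref{J}),
\begin{equation}
\|\Delta(T)\|^2\ge0.8\|f\|_*^2-2\|f\|_*\|J\|_*\ge0.32\|f\|_*^2.
\end{equation}
Since $D=2\Delta/[(1+\alpha z_1)(1+\alpha z_2)]$, this implies
\begin{equation}
\|D(T)\|\ge2\,(15/17)^2\sqrt{0.32}\,\|f\|_*\ge0.88\|f\|_*.\label{low}
\end{equation}

\emph{Step 4: comparison with the data.} Extend $\psi=S_1^{-1}-S_2^{-1}$ to an odd function of $\omega$. It is square integrable by (ii) and (iii). According to (\ref{rep}),
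\begin{equation}
D=C-(\tilde r_1-\tilde r_2),\qquad C(\omega)=\frac1\pi\int_{-\infty}^\infty\frac{\psi(x)}{x-\omega}\,\dd x.
\end{equation}
On the real axis, $\im C=\psi$, and $\re C=\tilde w_1-\tilde w_2$ is its even Hilbert transform. The Hilbert transform is an isometry, and the $L^2$ norm of $C$ decreases as the line of integration moves upward. Hence $\|\tilde w_1-\tilde w_2\|_+=d$ and $\|C\|\le2d$. Combining this with (\ref{cut}) and (\ref{low}), we get
\begin{equation}
0.88\|f\|_*\le2d+0.17\|f\|_*,
\end{equation}
so that $\|f\|_*\le2.82\,d$. The second bound in (\ref{cut}) then gives $\|\tilde r_1-\tilde r_2\|_+\le0.3\,d$. Consequently $\|v_1-v_2\|_+\le1.3\,d$ and $\|M_1-M_2\|_+\le1.65\,d$. Because $\sqrt{n/S}=|M-\ii|/2$, we conclude that
\begin{equation}
\boxed{\;\|h_1-h_2\|_*\le3d,\qquad
\|\tilde r_1-\tilde r_2\|_+\le0.3\,d,\qquad
\Big\|\sqrt{n_1/S_1}-\sqrt{n_2/S_2}\Big\|_+\le0.83\,d.\;}\label{main3}
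\end{equation}

This is our second main result. \emph{Among all modulations with $|p-p_0|\le p_0/10$, the structure factor at one time determines the momentum distribution at that time and, apart from its values at jumps, the whole earlier modulation. The map from $1/S$ to $\sqrt{n/S}$ is a contraction in $L^2(\dd\omega)$, whatever the duration.}

Thus (\ref{main2}) is a closed and exact equal-time relation in this class. Any admissible modulation that fits the data with misfit $d$ gives $\tilde r$ to within $0.3\,d$. The weight in $\|\cdot\|_*$ means that the recent history is recovered more accurately than the remote past.

\section{Reconstruction of $n_{\bm k}(t)$ from $S(\bm k,t)$}\label{Rec}

We return to the coupling $g_0\cos\Omega t$ of Ref.~\cite{LiuTu}. We take $g_0>0$, so that the initial ground state exists at every momentum. The mode equation is the Mathieu equation with $\lambda=4\epsilon^2/\Omega^2$ and $q=-4\rho g_0\epsilon/\Omega^2$. With $P=\rho g_0$, the argument of $R$ is $\epsilon/P=\lambda/|q|$. The numbers below are values of the closed forms (\ref{R}) and (\ref{main2}).

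\subsection{Stable dynamics}

At the stable point $\lambda=2$, $|q|=0.1$ considered in Ref.~\cite{LiuTu}, we have $R(20)<0.0034$. By (\ref{err}), the snapshot gives $\sqrt{n_{\bm k}}$ with an error below $0.0017\sqrt S$ at all times.

The snapshot also gives the two derivatives in (\ref{LT}) separately:
\begin{equation}
\dot S=-2\epsilon S\,(w-r),\qquad\dot n_{\bm k}=p\,S\,(w-r).
\end{equation}
So $S$ is increasing wherever $w<0$ and decreasing wherever $w>R$. The synchronous extrema found by Liu and Tu can occur only in the window $0\le w\le R$.

\subsection{Unstable dynamics}

The point $\lambda=1$, $|q|=0.1$ lies in the first instability region. The growing Floquet solution can be chosen real, and it changes sign in each period of the drive. At late times $S$ therefore passes from very large to very small values in each period, while $n_{\bm k}$ grows exponentially. Whenever $S=1$, the first term of (\ref{main}) vanishes, and $S$ at this one momentum says nothing about the large occupation. The dependence on other momenta in (\ref{w}) is essential. Since $R(10)<0.0112$, the explicit part of (\ref{main}) reproduces $2n_{\bm k}+1$ to within $1.2\%$ at all times.

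For a modulation on a repulsive background, (\ref{main2}) does better. It reproduces $2n_{\bm k}+1$ at every momentum and every time to within $0.9\%$ for $\delta=0.2$, and to within $0.2\%$ for $\delta=0.1$. The second case is also covered by (\ref{main3}), although resonant modes grow without bound.

These errors refer to an exactly known snapshot. The integrals $w$ and $\tilde w$ weight the minima of $S$, which become narrow under strong amplification and must be resolved in an experiment.

\section{Conclusion}\label{conc}

We have strengthened the derivative relation (\ref{LT}) to an equal-time relation between the momentum distribution and the structure factor. Its explicit part needs one snapshot at physical momenta and no record of the modulation. For every bounded coupling, the remainder obeys the time-independent bound (\ref{main}). On a repulsive background, it obeys the second-order bound (\ref{main2}). For depths up to ten percent it is determined by the snapshot, with the duration-independent stability (\ref{main3}). The converse fails in general: once the interaction is switched off, $n_{\bm k}$ is frozen while $S$ keeps oscillating.

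All of these statements are made within Bogoliubov theory, so they describe a real gas only while the depletion is small. The value $1/10$ comes from our estimates and is not claimed to be optimal. For deeper modulations, including the sign-changing cosine, we have bounded the remainder but have not shown that a single snapshot fixes it exactly. That question remains open.

\begin{thebibliography}{99}
\bibitem{Hung} C.-L. Hung, V. Gurarie, and C. Chin, Science \textbf{341}, 1213 (2013).
\bibitem{Clark} L. W. Clark, A. Gaj, L. Feng, and C. Chin, Nature \textbf{551}, 356 (2017).
\bibitem{Viermann} C. Viermann \textit{et al.}, Nature \textbf{611}, 260 (2022).
\bibitem{Sparn} M. Sparn \textit{et al.}, arXiv:2412.18889.
\bibitem{Martone} G. I. Martone, P.-\'E. Larr\'e, A. Fabbri, and N. Pavloff, Phys. Rev. A \textbf{98}, 063617 (2018).
\bibitem{LiuTu} N. Liu and Z. C. Tu, arXiv:2004.12134.
\bibitem{Cheng} Y. Cheng and Z.-Y. Shi, arXiv:2004.12754.
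\bibitem{Lyu} C. Lyu, C. Lv, and Q. Zhou, arXiv:2005.04815.
\bibitem{Gluza} M. Gluza, T. Schweigler, B. Rauer, C. Krumnow, J. Schmiedmayer, and J. Eisert, arXiv:1807.04567.
\bibitem{Schmidt} C. F. Schmidt and S. Floerchinger, arXiv:2611.13871.
\bibitem{PS} L. Pitaevskii and S. Stringari, J. Low Temp. Phys. \textbf{85}, 377 (1991).
\bibitem{Jaulent} M. Jaulent and C. Jean, Commun. Math. Phys. \textbf{28}, 177 (1972).
\bibitem{HP} R. Hryniv and N. Pronska, Inverse Problems \textbf{28}, 085008 (2012).
\bibitem{HM} R. Hryniv and S. Manko, arXiv:2006.12284.
\bibitem{Teschl} G. Teschl, \textit{Mathematical Methods in Quantum Mechanics} (American Mathematical Society, Providence, 2009), Chap.~9.
\bibitem{Salcedo} S. A. Salcedo, M. H. G. Lee, S. Melville, and E. Pajer, arXiv:2212.08009.
\bibitem{Chew} G. F. Chew and S. Mandelstam, Phys. Rev. \textbf{119}, 467 (1960).
\bibitem{Sylvester} J. Sylvester, D. Winebrenner, and F. Gylys-Colwell, SIAM J. Appl. Math. \textbf{56}, 736 (1996).
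\end{thebibliography}

\end{document}
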